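\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Isotropic subvarieties of powers of a $K3$ surface and Voisin's description of O'Grady's filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Voisin's theorem describing O'Grady's filtration on the $CH_0$ group of a $K3$ surface $X$ by the dimension of orbits under rational equivalence. It rests on an elementary fact: an $m$-dimensional isotropic subvariety of $X^k$ contains a point with $m$ coordinates on any prescribed ample curve. We then recover the theorems of Voisin and of Shen, Yin and Zhao on second Chern classes of coherent sheaves.
\end{abstract}

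\section{Introduction}

Throughout, $X$ is a complex projective $K3$ surface and $\eta$ is a nonzero, hence nowhere vanishing, holomorphic $2$-form on $X$. By a theorem of Bogomolov and Mumford \cite{morimukai}, there is an ample effective divisor on $X$ whose components are all rational. Beauville and Voisin \cite{beauvoisin} deduced that all points lying on rational curves of $X$ have the same class $c_X\in CH_0(X)$. O'Grady \cite{ogrady} used this class to define the increasing filtration
$$S_d(X)=\{z'+nc_X,\ z'\text{ effective of degree }d,\ n\in\mathbf{Z}\}\subset CH_0(X).$$
We write $S_d^k(X)$ for the set of elements of $S_d(X)$ of degree $k$.

The orbit of a class $z\in CH_0(X)$ of degree $k\geq 0$ is the set $O_z\subset X^{(k)}$ of effective cycles representing $z$. It is a countable union of Zariski closed subsets \cite[Lemma 10.7]{voisinbook}, and $\dim O_z$ is the largest of their dimensions. Our purpose is to give a simpler proof of the following result.

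\begin{theorem}[Voisin {\cite[Theorem 1.4]{voisin}}]\label{char}
For $k>d\geq 0$,
$$S_d^k(X)=\{z\in CH_0(X),\ \deg z=k,\ O_z\neq\emptyset,\ \dim O_z\geq k-d\}.$$
\end{theorem}

The proof in \cite{voisin} is an induction on $k$. One lifts a component of $O_z$ to $X^k$ and separates two cases, according to whether or not it dominates a factor. The dominant case is divided again, and requires two lemmas on constant cycle curves, that is, curves whose points are all rationally equivalent in $X$. The first says that the points of such a curve have class $c_X$. The second says that these curves are Zariski dense in $X$, and is obtained from torsion points on a family of elliptic curves. Both proofs use Roitman's theorem on torsion in $CH_0$. Density now also follows from the existence of infinitely many rational curves \cite{cgl}, which is a much harder result. The later analogues for abelian surfaces, due to Lin \cite{lin} and to Mongardi, Pacienza and Pertusi \cite{mpp}, follow the same inductive scheme.

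We replace the induction, its cases and both lemmas by one statement, in which rational equivalence does not appear. Call a subvariety of $X^k$ \emph{isotropic} if $\sum_ipr_i^*\eta$ restricts to zero on its smooth locus.

\begin{theorem}\label{meet}
Let $Z\subset X^k$ be an irreducible closed isotropic subvariety of dimension $m$, and let $C$ be any ample effective divisor on $X$. Then some point of $Z$ has at least $m$ of its $k$ coordinates on $C$.
\end{theorem}

Orbits are isotropic by Mumford's theorem \cite{mumford}, so Theorem \ref{char} follows on taking for $C$ a sum of rational curves. The proof of Theorem \ref{meet} uses only a few lines of linear algebra at one smooth point of $Z$, and the theorem on the dimension of fibers.

\begin{remark}
The closest earlier argument is Voisin's second proof of the case $d=0$ of Theorem \ref{char} \cite[Remark 1.8 and Lemma 2.8]{voisin}. She establishes there the Lagrangian case $m=k$ of Theorem \ref{meet}, showing by induction that a product of $(1,1)$-forms restricts to a volume form on $Z$. The idea of combining Mumford's theorem with a single ample sum of rational curves is thus hers. What we add is that this idea suffices for every $d$, once the tangent space of $Z$ is allowed to select the $m$ coordinates. The linear algebra needed, Lemma \ref{lines}, is a form of Arnold's classical lemma that a Lagrangian subspace is transverse to some coordinate Lagrangian subspace \cite[\S 41]{arnold}.
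\end{remark}

We also include the principal application of Theorem \ref{char}. For a coherent sheaf $F$ on $X$, set $d(F)=\frac12\dim{\rm Ext}^1(F,F)$, which is an integer by Riemann--Roch and Serre duality. If $F$ is simple with Mukai vector $v$, this is the number denoted by $d(v)$ in \cite{voisin}.

\begin{theorem}[Voisin \cite{voisin}, Shen--Yin--Zhao \cite{syz}]\label{chern}
Every coherent sheaf $F$ on $X$ satisfies $c_2(F)\in S_{d(F)}(X)$.
\end{theorem}

After partial results of Huybrechts \cite{huybrechts} and O'Grady \cite{ogrady}, this was proved for simple vector bundles in \cite[Theorem 1.9]{voisin}. Shen, Yin and Zhao deduced the general case, and even that of complexes, by a d\'evissage based on slope stability. We follow Voisin's construction, and observe that her dimension count works for bundles which are not simple. Arbitrary sheaves are then reached by taking syzygies.

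Section \ref{secorbits} contains the proofs of Theorems \ref{meet} and \ref{char}. Theorem \ref{chern} is derived from them in Section \ref{secchern}.

\section{Isotropic subvarieties and O'Grady's filtration}\label{secorbits}

We begin with the linear algebra.

\begin{lemma}\label{lines}
Let $V_1,\ldots,V_k$ be $2$-dimensional vector spaces with nonzero alternating forms $\eta_1,\ldots,\eta_k$. Let $W\subset\bigoplus_iV_i$ be a subspace such that
\begin{equation}\label{iso}
\sum_i\eta_i(u_i,w_i)=0\quad\text{for all }u,\,w\in W.
\end{equation}
Then there are lines $\ell_i\subset V_i$ such that $W\cap\bigoplus_i\ell_i=0$.
\end{lemma}

\begin{proof}
Choose $L=\bigoplus_i\ell_i$ so that $\dim(W\cap L)$ is minimal. Suppose that $W\cap L$ contains a nonzero vector $w$, say with $w_1\neq0$. Let $L'$ be obtained from $L$ by replacing $\ell_1=\mathbf{C}w_1$ with a different line $\ell_1'$. If $u\in W\cap L'$, then $u_i$ and $w_i$ are collinear for $i>1$, so (\ref{iso}) reads $\eta_1(u_1,w_1)=0$. Hence $u_1\in\ell_1\cap\ell'_1=0$, and $u\in L$. Thus $W\cap L'\subset W\cap L$. The inclusion is strict because $w\notin L'$, and this contradicts minimality.
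\end{proof}

\begin{proof}[Proof of Theorem \ref{meet}]
After replacing $C$ by a multiple, we may assume that $X\subset\mathbf{P}^N$ and that $C=X\cap H_0$ for a hyperplane $H_0$. Let $P$ be the product of $m$ copies of the dual projective space.

Take a smooth point $x=(x_1,\ldots,x_k)$ of $Z$. Lemma \ref{lines} provides lines $\ell_i\subset T_{X,x_i}$ for which the map
$$T_{Z,x}\rightarrow\bigoplus_{i=1}^kT_{X,x_i}/\ell_i\cong\mathbf{C}^k$$
is injective. As $\dim T_{Z,x}=m$, some $m$ of its $k$ components already give an injective map. We number the factors so that these are the first $m$, and consider
$$Y=\{(y,H_1,\ldots,H_m)\in Z\times P,\ y_i\in H_i\text{ for }i=1,\ldots,m\}.$$
This is a bundle over $Z$ with fiber $(\mathbf{P}^{N-1})^m$. It is therefore irreducible and projective, of dimension $m+m(N-1)=\dim P$. Let $\pi:Y\rightarrow P$ be the projection.

For $i\leq m$, choose a hyperplane $H_i$ through $x_i$ whose tangent space meets $T_{X,x_i}$ exactly in $\ell_i$. The fiber of $\pi$ over $(H_1,\ldots,H_m)$ is a subscheme of $Z$ containing $x$, and its Zariski tangent space at $x$ is
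$$\{u\in T_{Z,x},\ u_i\in\ell_i\text{ for }i=1,\ldots,m\}=0.$$
So a fiber of $\pi$ has an isolated point, which forces $\dim\pi(Y)=\dim Y=\dim P$. Since $\pi(Y)$ is closed, $\pi$ is surjective. Any point of the fiber over $(H_0,\ldots,H_0)$ gives a point $y\in Z$ with $y_1,\ldots,y_m\in C$.
\end{proof}

To pass to $0$-cycles we use the following classical fact, which holds for any holomorphic $2$-form on any smooth complex projective surface.

\begin{theorem}[Mumford \cite{mumford}; see also {\cite[Proposition 10.24]{voisinbook}}]\label{mumford}
Let $T$ be a smooth variety and let $f_1,\ldots,f_k:T\rightarrow X$ be morphisms. If the class of $\sum_if_i(t)$ in $CH_0(X)$ does not depend on $t\in T$, then $\sum_if_i^*\eta=0$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{char}]
Suppose that $O_z$ contains an irreducible closed subset of dimension $m\geq k-d$. Its inverse image under the finite surjection $X^k\rightarrow X^{(k)}$ has an irreducible component $Z$ of dimension $m$. Theorem \ref{mumford}, applied to the projections $Z_{reg}\rightarrow X$, shows that $Z$ is isotropic. Take for $C$ an ample sum of rational curves. By Theorem \ref{meet}, some $y\in Z$ has $k-d$ coordinates on $C$, and each of these has class $c_X$. Hence $z=\sum_iy_i$ is the sum of $(k-d)c_X$ and of the remaining $d$ coordinates of $y$, that is, $z\in S_d^k(X)$.

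Conversely, let $z=z'+(k-d)c_X$ with $z'$ effective of degree $d$, and let $R\subset X$ be a rational curve. The morphism $R^{k-d}\rightarrow X^{(k)}$, $(y_i)\mapsto z'+\sum_iy_i$, is finite and has its image in $O_z$. So $O_z$ is nonempty of dimension at least $k-d$.
\end{proof}

\begin{remark}
The isotropy assumption in Theorem \ref{meet} cannot be dropped, as one sees from $Z=X\times\{p\}$ with $p\notin C$. On the other hand, the proof uses only that $X$ is a smooth projective surface and that $\eta$ vanishes nowhere, so it applies to an abelian surface $A$. The involution $\iota=-1$ of $A$ preserves $\eta$. Hence a subvariety of $A^k$ along which the $0$-cycle $\sum_i(y_i+\iota(y_i))$ has constant class is isotropic. Taking for $C$ an ample symmetric hyperelliptic curve in the sense of \cite{mpp}, one obtains the nontrivial inclusion in \cite[Theorem 1.1]{mpp} as well.
\end{remark}

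\section{Second Chern class of coherent sheaves}\label{secchern}

We now prove Theorem \ref{chern}. Here we need one more result of \cite{beauvoisin}: the intersection of any two divisors on $X$ lies in $\mathbf{Z}c_X$. Consequently, twisting $F$ by a line bundle changes neither $d(F)$ nor the class of $c_2(F)$ modulo $\mathbf{Z}c_X$.

The following proposition and its proof are taken from \cite[Section 3]{voisin} when $F$ is simple. In general the endomorphisms of $F$ enter the count twice, and the two contributions cancel.

\begin{proposition}\label{count}
Let $F$ be a globally generated vector bundle of rank $r\geq2$ with $H^1(X,F)=H^2(X,F)=0$, and let $k=\deg c_2(F)$. Then $O_{c_2(F)}$ is nonempty of dimension at least $k-d(F)$.
\end{proposition}

\begin{proof}
Put $\mathcal{L}=\det F$ and $e=\dim{\rm Hom}(F,F)$. Let $G$ be the Grassmannian of $(r-1)$-dimensional subspaces $W\subset H^0(X,F)$, and let $Z_W$ be the degeneracy scheme of $W\otimes\mathcal{O}_X\rightarrow F$. The scheme of $r\times(r-1)$ matrices of nonmaximal rank has codimension $2$, and its singular locus is empty or of codimension $6$. Since $F$ is globally generated, generic smoothness shows that $Z_W$ is finite and reduced for $W$ in a dense open set $G^0\subset G$. For such $W$ we have the exact Hilbert--Burch sequence
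\begin{equation}\label{hb}
0\rightarrow W\otimes\mathcal{O}_X\rightarrow F\xrightarrow{\,t_W\,}\mathcal{I}_{Z_W}\otimes\mathcal{L}\rightarrow0,
\end{equation}
where $t_W$ is the exterior product with a generator of $\bigwedge^{r-1}W$. In particular $Z_W$ represents $c_2(F)$, and we get a morphism $\phi:G^0\rightarrow X^{(k)}$, $W\mapsto Z_W$, with image in $O_{c_2(F)}$.

The morphism $G^0\rightarrow\mathbf{P}({\rm Hom}(F,\mathcal{L}))$, $W\mapsto[t_W]$, is injective because $W=H^0(X,{\rm Ker}\,t_W)$. It sends the fiber of $\phi$ through $W$ into $\mathbf{P}({\rm Hom}(F,\mathcal{I}_{Z_W}\otimes\mathcal{L}))$. As ${\rm Ext}^1(F,\mathcal{O}_X)=H^1(X,F)^*=0$, the sequence (\ref{hb}) shows that ${\rm Hom}(F,\mathcal{I}_{Z_W}\otimes\mathcal{L})$ is a quotient of ${\rm Hom}(F,F)$. So the fibers of $\phi$ have dimension at most $e-1$.

Write $l^2=\deg c_1(F)^2$. Riemann--Roch and Serre duality give
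$$h^0(F)=2r+\frac{l^2}{2}-k,\qquad e-d(F)=\frac12\chi(F^*\otimes F)=r^2+(r-1)\frac{l^2}{2}-rk.$$
It follows that
$$\dim G=(r-1)\Big(r+1+\frac{l^2}{2}-k\Big)=(k-d(F))+(e-1),$$
and therefore $\dim{\rm Im}\,\phi\geq k-d(F)$.
\end{proof}

To reach arbitrary sheaves we use the kernel of the evaluation map, which is an instance of Mukai's reflection functor \cite{mukai}. We only need the following weak form of its standard properties.

\begin{lemma}\label{syzygy}
Let $F$ be a globally generated coherent sheaf, let $V=H^0(X,F)$, and let $M$ be the kernel of $V\otimes\mathcal{O}_X\rightarrow F$. Then $d(M)\leq d(F)$ and $c_2(M)\equiv-c_2(F)$ modulo $\mathbf{Z}c_X$.
\end{lemma}

\begin{proof}
The congruence follows from the Whitney formula. The exact sequence $0\rightarrow M\rightarrow V\otimes\mathcal{O}_X\rightarrow F\rightarrow0$ gives two connecting maps
$$\delta:{\rm Hom}(M,F)\rightarrow{\rm Ext}^1(M,M),\qquad\delta':{\rm Hom}(M,F)\rightarrow{\rm Ext}^1(F,F).$$
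Since $H^1(X,\mathcal{O}_X)=0$, it also gives $H^1(X,M)=0$. By Serre duality ${\rm Ext}^1(M,\mathcal{O}_X)=0$, so $\delta$ is surjective. If $\delta'(f)=0$, then $f$ extends to a morphism $V\otimes\mathcal{O}_X\rightarrow F$. This extension lifts to an endomorphism of $V\otimes\mathcal{O}_X$, because $V=H^0(X,F)$. Thus $f$ lifts to a morphism $M\rightarrow V\otimes\mathcal{O}_X$, which means that $\delta(f)=0$. We conclude that
$$2d(M)={\rm rank}\,\delta\leq{\rm rank}\,\delta'\leq2d(F).$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{chern}]
Suppose first that $F$ is locally free. If its rank is at most $1$, then $c_2(F)=0$. Otherwise we may twist $F$ so that Proposition \ref{count} applies. If $k>d(F)$, Theorem \ref{char} gives the result. If $k\leq d(F)$, then $c_2(F)$, being effective, lies in $S_k(X)\subset S_{d(F)}(X)$.

For arbitrary $F$, apply Lemma \ref{syzygy} to a globally generated twist of $F$, and then to a globally generated twist of the resulting kernel. This produces a sheaf $M'$ with $d(M')\leq d(F)$ and $c_2(M')\equiv c_2(F)$ modulo $\mathbf{Z}c_X$. The stalks of $M'$ are second syzygies over regular local rings of dimension at most $2$, so $M'$ is locally free. Hence $c_2(F)\in S_{d(M')}(X)\subset S_{d(F)}(X)$.
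\end{proof}

\begin{thebibliography}{99}

\bibitem{arnold} V. I. Arnold. \emph{Mathematical methods of classical mechanics}, second edition, Graduate Texts in Mathematics 60, Springer (1989).

\bibitem{beauvoisin} A. Beauville, C. Voisin. On the Chow ring of a $K3$ surface, J. Algebraic Geom. 13 (2004), 417--426.

\bibitem{cgl} X. Chen, F. Gounelas, C. Liedtke. Curves on $K3$ surfaces, Duke Math. J. 171 (2022), 3283--3362.

\bibitem{huybrechts} D. Huybrechts. Chow groups of $K3$ surfaces and spherical objects, J. Eur. Math. Soc. 12 (2010), 1533--1551.

\bibitem{lin} H.-Y. Lin. On the Chow group of zero-cycles of a generalized Kummer variety, Adv. Math. 298 (2016), 448--472; arXiv:1507.05155.

\bibitem{mpp} G. Mongardi, G. Pacienza, L. Pertusi. $0$-cycles and sheaves on abelian surfaces, arXiv:2607.16364 (2026).

\bibitem{morimukai} S. Mori, S. Mukai. The uniruledness of the moduli space of curves of genus 11, in \emph{Algebraic geometry (Tokyo/Kyoto, 1982)}, Lecture Notes in Math. 1016, Springer (1983), 334--353.

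\bibitem{mukai} S. Mukai. On the moduli space of bundles on $K3$ surfaces I, in \emph{Vector bundles on algebraic varieties (Bombay, 1984)}, Tata Inst. Fund. Res. Stud. Math. 11 (1987), 341--413.

\bibitem{mumford} D. Mumford. Rational equivalence of $0$-cycles on surfaces, J. Math. Kyoto Univ. 9 (1969), 195--204.

\bibitem{ogrady} K. G. O'Grady. Moduli of sheaves and the Chow group of $K3$ surfaces, J. Math. Pures Appl. 100 (2013), 701--718.

\bibitem{syz} J. Shen, Q. Yin, X. Zhao. Derived categories of $K3$ surfaces, O'Grady's filtration, and zero-cycles on holomorphic symplectic varieties, Compos. Math. 156 (2020), 179--197.

\bibitem{voisinbook} C. Voisin. \emph{Hodge theory and complex algebraic geometry II}, Cambridge Studies in Advanced Mathematics 77, Cambridge University Press (2003).

\bibitem{voisin} C. Voisin. Rational equivalence of $0$-cycles on $K3$ surfaces and conjectures of Huybrechts and O'Grady, in \emph{Recent advances in algebraic geometry}, London Math. Soc. Lecture Note Ser. 417, Cambridge University Press (2015), 422--436; arXiv:1208.0916.

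\end{thebibliography}
\end{document}
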